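# Global-in-time error estimates for the Zhang–Shu bound-preserving discontinuous Galerkin method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Zhang–Shu scaling limiter is known to preserve accuracy in a single application. We determine how its errors accumulate up to a fixed final time. The scheme is the unmodified third-order Runge–Kutta discontinuous Galerkin (DG) method of arbitrary degree $k$ for nonlinear scalar conservation laws, limited at every stage, on unstructured meshes and under a CFL condition $\tau\le\nu_0h$. For every smooth solution in one or two dimensions, the $L^2$ error is $O(h^{k+1/2}+\tau^3)$ outside a thin layer around the boundary of the set where the solution attains its bounds. The same rate holds on the whole domain if the solution meets the bounds with sufficiently high contact order. The results extend to three dimensions for linear fluxes, and for nonlinear fluxes under a contact condition. A lower bound shows that the layer cannot be removed in general.

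**Keywords:** Bound-preserving methods; discontinuous Galerkin methods; scaling limiter; a priori error estimates; scalar conservation laws

**MSC 2020 codes:** Primary 65M60; Secondary 65M15, 65M12, 35L65.

## 1 Introduction

High-order DG approximations of a scalar conservation law can leave the range of the initial data. The method of Zhang and Shu [1] restores the bounds by contracting each cell polynomial toward its average. One such contraction increases the error by at most a constant factor. A computation applies it at least of order $h^{-1}$ times, however, so this estimate gives no convergence rate. This paper proves error estimates for the complete computation, with the limiter active.

### 1.1 A brief literature review

The scaling limiter goes back to Liu and Osher [2]. Its use in bound-preserving DG methods was developed in [1, 3] and is surveyed in [4]. The single-application accuracy estimate is proved in [5]. The PACL framework of Wu and Sun [6], which prompted this work, ends with the same scaling and extends that estimate to one application of a conservative patch limiter. Zhang and Shu [1] observed numerically that limiting the Runge–Kutta stages can lower the order.

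Estimates that account for repeated limiting concern other methods or require extra hypotheses. Lee, Lee and Liu [7] analyze a cell-average limiter for parabolic problems. They use that it is a metric projection, and they explicitly exclude the Zhang–Shu scaling. The damping terms analyzed in [8, 9] are designed to be of high order on smooth solutions. Leotta [10] treats abstract limiters in one dimension, conditionally on stability bounds for the numerical solution. We know of no earlier unconditional final-time error estimate for the Zhang–Shu scheme with an active limiter.

Without limiting, the estimate $O(h^{k+1/2}+\tau^3)$ is due to Q. Zhang and Shu [11] and to Burman, Ern and Fernández [12]. We call this the *full order*. Our proof uses their observation that the third-order method dissipates a second difference in time. It also uses the Jiang–Shu entropy calculation [13], and weights varying on the scale $h^{1/2}$, as in the local analyses of unlimited linear schemes [14, 15, 16].

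### 1.2 Our contribution

Let $[m,M]$ be the prescribed interval and put $\delta(s)=\min\{s-m,M-s\}$. For every smooth solution in one or two dimensions, we prove

$$
\big\|(\delta(u)+h)^{k-1/2}\,(u_h^n-u(t_n))\big\|_{L^2}\le C\,(h^{k+1/2}+\tau^3),\qquad t_n\le T. \tag{1.1}
$$

The mechanism is as follows. Scaling never increases the $L^2$ distance to a constant, so it can increase the error only through the variation $h|\nabla u|$ of the exact solution within a cell. It is active only where the error already exceeds $\delta(u)$. The relative growth of the squared error per step is therefore of order $(h|\nabla u|/\delta(u))^2$. Glaeser's inequality $|\nabla u|^2\le C\delta(u)$ [17] makes this $O(h)$ wherever $\delta(u)\ge h$. The remaining region moves with the characteristics and can be isolated by a weight.

Two further difficulties arise. The limiter perturbs the cancellation between stages that makes the explicit method stable, and we absorb this perturbation in the limiter's own dissipation. Also, the usual bootstrap bound $\|u_h-u\|_\infty=O(h)$ is unavailable near extrema, and we close the argument with $O(h^{1/2})$ instead.

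The main results are these.

- The scheme has full order outside a layer around the boundary of the contact set $\{\delta(u)=0\}$, including inside plateaus (Theorem 3.3 and Corollary 3.4).
- It has full order on the whole domain for contact of high order, such as standard smooth bumps. It is always at least first-order accurate in $L^2$ (Corollary 3.4).
- For linear fluxes, the local estimate allows arbitrary bounded data elsewhere (Corollary 3.5).
- At a nondegenerate extremum the maximum-norm error can be as large as $c\tau^2$, so the weight in (1.1) cannot be dropped (Proposition 5.1).

### 1.3 Organization of the paper

Section 2 defines the scheme. Section 3 derives the error estimates from a one-step inequality, which is verified in Section 4. Section 5 proves the lower bound.

## 2 Preliminaries and the limited scheme

### 2.1 Notations and the DG operator

Consider

$$
\partial_tu+\nabla\cdot f(u)=0,\qquad u(\cdot,0)=g,\qquad m\le g\le M,
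$$

on $\Omega=\mathbb R^d/\mathbb Z^d$, with $d\le3$ and $m<M$. The flux $f$ is smooth, and $u$ is smooth on $\Omega\times[0,T]$. The foot of the characteristic through $(x,t)$ is $X(x,t)=x-tf'(u(x,t))$. Each $X(\cdot,t)$ is a diffeomorphism, and $u=g\circ X$.

The meshes are conforming, simplicial, shape-regular and quasi-uniform, with size $h$. Let $V_h$ be the space of piecewise polynomials of degree $k\ge1$, and let $\Pi$ be the $L^2$ projection onto it. On a cell $K$, write $\bar v$ for the average, $v^\circ=v-\bar v$, and $|v|_K$ for the $L^2(K)$ norm. On a face $F$ with normal $n$ pointing from the side $-$ to the side $+$, write $[v]=v^--v^+$ and $\{v\}=(v^-+v^+)/2$.

For a piecewise smooth vector field $H$ and function $v$, define $BH,Jv\in V_h$ by requiring, for all $\varphi\in V_h$,

$$
\begin{aligned}
(BH,\varphi)&=\sum_K\int_KH\cdot\nabla\varphi-\sum_F\int_F\{H\}\cdot n\,[\varphi]
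=-\sum_K\int_K(\nabla\cdot H)\varphi+\sum_F\int_F[H]\cdot n\,\{\varphi\},\\
(Jv,\varphi)&=\frac12\sum_F\int_F[v][\varphi].
\end{aligned} \tag{2.1}
$$

All integrals are exact. Fix $\alpha>0$ with $\alpha\ge\max_{[m,M]}|f'|$. The DG operator with the Lax–Friedrichs flux $\hat f=\{f(v)\}\cdot n+\frac\alpha2[v]$ is

$$
Lv=Bf(v)-\alpha Jv.
$$

For smooth $U$ we have $LU=-\Pi\nabla\cdot f(U)$.

The time step is $\tau$, with $t_n=n\tau$ and $\nu=\tau/h\le1$. The notation $a\lesssim b$ means $a\le Cb$. Constants may depend on $f,u,T,k,\alpha$, the mesh regularity, and the parameters $C_S,N,A$ introduced below. They never depend on $h,\tau,n$, or on the length $\lambda$ of Section 2.3. If $K^+$ is the union of $K$ and its face neighbors, inverse inequalities give

$$
\|BH\|_{\infty,K}\lesssim h^{-1}\|H\|_{\infty,K^+},\qquad \|Jv\|_{\infty,K}\lesssim h^{-1}\|v\|_{\infty,K^+}. \tag{2.2}
$$

### 2.2 The scaling limiter

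Call $v\in V_h$ *admissible* if $m\le v|_K\le M$ on a prescribed compact set $S_K\subset\overline K$, for every $K$.

**Assumption 2.1 (Enforcement sets).**

1. Every polynomial $q$ of degree at most $k$ satisfies $\|q^\circ\|_{\infty,K}\le C_S(\bar q-\min_{S_K}q)$.
2. Either $S_K=\overline K$ for all $K$, or each face has a positive quadrature rule that integrates $\hat f$ exactly for $v\in V_h$ and whose nodes lie in the sets of both adjacent cells.

By norm equivalence, the first condition holds for $S_K=\overline K$. It also holds if $S_K$ contains the unisolvent nodes of a fixed positive rule that is exact to degree $k$. The assumption thus covers whole-cell enforcement, the $k+1$ Gauss–Lobatto points in one dimension, and suitable nodal sets for polynomial fluxes.

If all averages of $v$ lie in $[m,M]$, define $\Lambda v=v-\sigma_Kv^\circ$ on $K$, where $\sigma_K\in[0,1]$ is the least number that makes $\Lambda v$ admissible. The scheme of [1] starts from $u_h^0=\Lambda\Pi g$. Given $y_0=u_h^n$, it computes

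$$
y_i^*=(1-\beta_i)y_0+\beta_i(y_{i-1}+\tau Ly_{i-1}),\qquad y_i=\Lambda y_i^*,\qquad(\beta_1,\beta_2,\beta_3)=(1,\tfrac14,\tfrac23), \tag{2.3}
$$

and sets $u_h^{n+1}=y_3$. The next lemma is known [1, 5]. We include its short proof.

**Lemma 2.2 (Bound preservation and one application).** *For small $\nu$, the scheme is well defined from any admissible $y_0$, and its stages are uniformly bounded. If $\bar v\in[m,M]$ and $w$ takes values in $[m,M]$ on $S_K$, then*

$$
\|\Lambda v-v\|_{\infty,K}\le C_S\|v-w\|_{\infty,K}. \tag{2.4}
$$

*Proof.* For admissible $y$, Assumption 2.1 gives $\bar y\in[m,M]$ and $\|y-m\|_{\infty,K}\le(1+C_S)(\bar y-m)$. Orient $n$ outward from $K$. At the enforced face points, monotonicity of the flux gives $\hat f\le f(m)\cdot n+\alpha(y^--m)$. The average of $y+\tau Ly$ is therefore at least $m+(1-C\nu)(\bar y-m)\ge m$. The upper bound is symmetric, and (2.3) consists of convex combinations.

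If the lower bound determines $\sigma_K>0$, then $\sigma_K=(m-\min_{S_K}v)/(\bar v-\min_{S_K}v)$. Hence $\sigma_K\|v^\circ\|_{\infty,K}\le C_S(m-\min_{S_K}v)$, which gives (2.4). The other case is symmetric. ∎

In particular, $\|u_h^0-g\|_\infty\lesssim h^{k+1}$.

### 2.3 Contact order and transported weights

**Definition 2.3 (Contact order).** The datum $g$ has *contact order* $N\ge2$ if

$$
|D^jg|\lesssim\delta(g)^{(1-j/N)_+},\qquad j=1,2,3,
$$

with $0^0=1$. The associated *layer* is

$$
\Gamma_h=\big\{x:\operatorname{dist}\big(x,\{0<\delta(g)\le h^{N/2}\}\big)\le h^{1/2}\big\}.
$$

Every smooth $g$ has contact order $2$, because a nonnegative periodic $C^2$ function $\phi$ satisfies $|\nabla\phi|^2\le2\|D^2\phi\|_\infty\phi$ [17]. Suppose $\delta(g)=\zeta^N$ near the contact set, with $\zeta$ smooth and $N$ even. Then $g$ has contact order $N$. If instead $\delta(g)=e^{-1/\zeta}\mathbf 1_{\zeta>0}$ there, $g$ has every contact order. As $h\to0$, the layer shrinks to the boundary of $\{\delta(g)=0\}$.

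For $h^{1/2}\le\lambda\le h^{1/3}$, let $\mathcal W(A,\lambda)$ be the set of positive $W_0\in C^2(\Omega)$ with

$$
|D^jW_0|\le A\lambda^{-j}W_0,\qquad j=1,2.
$$

The *transported weight* $W=W_0\circ X$ satisfies

$$
\partial_tW+f'(u)\cdot\nabla W=0,\qquad|D^j_{x,t}W|\lesssim\lambda^{-j}W\quad(j=1,2). \tag{2.5}
$$

The integrals of $W(t)$ and $W_0$ are comparable. Also, $W$ changes by a factor $1+O(h^{1/2})$ over neighboring cells and over one time step.

For a nonempty set $O$, let $W^O_\lambda$ be the mollification at scale $\lambda$ of $\exp(-\operatorname{dist}(\cdot,O)/\lambda)$. It is comparable to this exponential and belongs to $\mathcal W(A_0,\lambda)$, where $A_0$ depends only on $d$. If $O$ is a point, then $\int W^O_\lambda\lesssim\lambda^d$.

## 3 Error estimates up to the final time

### 3.1 Reference stages and the contact layer

Fix a contact order $N$ of $g$ and a step with $t_{n+1}\le T$. Define

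$$
U_0=u(t_n),\quad U_1=U_0-\tau\nabla\cdot f(U_0),\quad U_2=\tfrac34U_0+\tfrac14\big(U_1-\tau\nabla\cdot f(U_1)\big),\quad U_3=u(t_{n+1}).
$$

Third-order consistency gives $U_3=\frac13U_0+\frac23(U_2-\tau\nabla\cdot f(U_2))+O(\tau^4)$ uniformly. Put

$$
\gamma_K=\max_i\|\nabla U_i\|_{\infty,K},\qquad\delta_K=\min_i\min_{\overline K}\delta(U_i),\qquad W_K=\min_{\overline K}W(t_n).
$$

The cells close to a bound, and their contribution to the error, are

$$
\mathcal B=\{K:\min_{\overline K}\delta(U_0)\le h^{N/2}\},\qquad\mathcal S_n=h\sum_{K\in\mathcal B}W_K|K|\gamma_K^2.
$$

**Lemma 3.1 (Geometry of the contact layer).** *For small $h$ the following hold.*

*(i) If $K\notin\mathcal B$, then $\delta_K>0$ and $h\gamma_K^2\lesssim\delta_K^2$.*

*(ii) $\mathcal S_n\lesssim h^N\int_{\Gamma_h}W_0$.*

*(iii) If $N=2$ and $W_0=W_\lambda^O$ with $O$ a point, then $\mathcal S_n\lesssim h^{5/2}\lambda^{d-1}$.*

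*Proof.* Put $\varrho=\delta(u)^{1/N}$. The chain rule gives $|D^j_{x,t}u|\lesssim\varrho^{(N-j)_+}$ for $j\le3$, so $\varrho$ is Lipschitz in space and time. From now on evaluate $\varrho$ at $t_n$. Differentiating the definitions of $U_i$ and using $\tau\le h$, we obtain

$$
|U_i-U_0|\lesssim h(\varrho+h)^{N-1},\qquad|\nabla U_i|\lesssim(\varrho+h)^{N-1}.
$$

(i) Here $\varrho_K=\min_{\overline K}\varrho>h^{1/2}$, and $\varrho+h\le2\varrho_K$ on $K$. Thus $\delta_K\ge\varrho_K^N/2$ and $h\gamma_K^2\lesssim h\varrho_K^{2N-2}\le\varrho_K^{2N}$.

(ii) On $K\in\mathcal B$ we have $\varrho\le2h^{1/2}$, so $\gamma_K^2\lesssim h^{N-1}$. If $\gamma_K\ne0$, then $\varrho>0$ somewhere within distance $Ch$ of $K$. By continuity, $0<\varrho\le h^{1/2}$ somewhere within that distance. Hence $X(K,t_n)\subset\Gamma_h$, and a change of variables gives the claim.

(iii) For $x\in K\in\mathcal B$ we have $\delta(U_0(x))\le4h$ and $\gamma_K\lesssim|\nabla U_0(x)|+h$. Therefore

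$$
\mathcal S_n\lesssim h\int W|\nabla U_0|^2\mathbf 1_{\delta(U_0)\le4h}+h^3\lambda^d.
$$

Let $\phi$ be the restriction of $U_0-m$ or $M-U_0$ to an axis-parallel segment of length at most $\lambda$, and let $P$ be its quadratic Taylor polynomial. Then $|\phi-P|\lesssim\lambda^3\le h$ and $|\phi'-P'|\lesssim\lambda^2$. Since $P$ has at most two monotone pieces,

$$
\int|\phi'|\mathbf 1_{\phi\le4h}\le\int|P'|\mathbf 1_{|P|\le Ch}+C\lambda^3\lesssim h.
$$

Also $|\phi'|\lesssim h^{1/2}$ where $\phi\le4h$. Thus $\int_Q|\nabla U_0|^2\mathbf 1_{\delta(U_0)\le4h}\lesssim h^{3/2}\lambda^{d-1}$ on every cube $Q$ of side at most $\lambda$. Partition $\Omega$ into cubes of side between $\lambda/2$ and $\lambda$, and use $\sum_Q\sup_QW\lesssim\lambda^{-d}\int W\lesssim1$. ∎

### 3.2 The weighted error estimate

Write $e^n=u_h^n-\Pi u(t_n)$ and $\|v\|_n^2=\int W(t_n)v^2$. The following result is proved in Section 4.

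**Proposition 3.2 (One-step estimate).** *Let $u_h^n$ be any admissible function and let $W_0\in\mathcal W(A,\lambda)$. Suppose that $f$ is affine, or that*

$$
\|e^n\|_\infty\le\lambda,\qquad\nu\lambda^2\le h. \tag{3.1}
$$

*Then, for $\nu$ and $h$ below thresholds independent of $\lambda$,*

$$
\|e^{n+1}\|_{n+1}^2\le(1+C\tau)\|e^n\|_n^2+C\tau\Big((h^{2k+1}+\tau^6)\int W_0+\mathcal S_n\Big). \tag{3.2}
$$

**Theorem 3.3 (Global error estimate).** *Suppose that $d\le2$, or $f$ is affine, or $g$ has contact order $3$. Let $N\ge2$ be any contact order of $g$, and fix $A$. There are $\nu_0,h_0,C>0$ such that, for $h\le h_0$, $\tau\le\nu_0h$, $t_n\le T$ and $W_0\in\mathcal W(A,h^{1/2})$, the scheme (2.3) satisfies*

$$
\int_\Omega W(t_n)\,|u_h^n-u(t_n)|^2\le C(h^{2k+1}+\tau^6)\int_\Omega W_0+Ch^N\int_{\Gamma_h}W_0. \tag{3.3}
$$

*Proof. Maximum-norm bound.* Suppose $f$ is not affine. We show that (3.1) holds at every step with $\lambda=Rh^{1/2}$, for a constant $R\ge1$ to be chosen. Take $\nu\le R^{-2}$, and take $h$ small enough that $\lambda\le h^{1/3}$ and $\|e^0\|_\infty\le\lambda$.

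Assume $\|e^l\|_\infty\le\lambda$ for $l<n$. Given $x$, apply (3.2) with $W_0=W_\lambda^O$ and $O=\{X(x,t_n)\}$. Use contact order $2$ and Lemma 3.1(iii) if $d\le2$. Use contact order $3$ and Lemma 3.1(ii) if $d=3$. Since $h^{2k+1}+\tau^6\lesssim h^3$, Gronwall's inequality gives

$$
\|e^n\|_n^2\lesssim h^{5/2}\lambda^{d-1}\quad(d\le2),\qquad\|e^n\|_n^2\lesssim h^3\lambda^3\quad(d=3).
$$

Now $W(x,t_n)\gtrsim1$, so an inverse inequality gives $|e^n(x)|^2\lesssim h^{-d}\|e^n\|_n^2$. In all three dimensions,

$$
\|e^n\|_\infty^2\le C_*h^{1/2}\lambda=(C_*/R)\lambda^2,
$$

where $C_*$ is independent of $R$. Choosing $R=\max\{1,C_*\}$ closes the induction.

*General weights.* Put $R=1$ if $f$ is affine. Since $\mathcal W(A,h^{1/2})\subset\mathcal W(AR^2,Rh^{1/2})$, Proposition 3.2 applies to the given weight at every step. Gronwall's inequality and Lemma 3.1(ii) bound $\|e^n\|_n^2$ by the right side of (3.3). The initial and projection errors are $O(h^{k+1})$ pointwise. ∎

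### 3.3 Local and global convergence orders

Put $\ell_h=(2k+2)h^{1/2}|\log h|$ and $O_h=\{x:\operatorname{dist}(x,\Gamma_h)\ge\ell_h\}$.

**Corollary 3.4 (Orders of the limited scheme).** *Under the hypotheses of Theorem 3.3, for small $h$ and $\nu$, the following hold.*

*(i) Estimate (1.1) is valid.*

*(ii) On $\Omega_h^n=\{x:X(x,t_n)\in O_h\}$,*

$$
\|u_h^n-u(t_n)\|_{L^2(\Omega_h^n)}+h^{d/4}\|u_h^n-u(t_n)\|_{L^\infty(\Omega_h^n)}\lesssim h^{k+1/2}+\tau^3.
$$

*(iii) On the whole domain,*

$$
\|u_h^n-u(t_n)\|_{L^2(\Omega)}\lesssim h^{k+1/2}+\tau^3+h^{N/2}|\Gamma_h|^{1/2}.
$$

*In particular, the scheme has full order on $\Omega$ if $N\ge2k+1$, and its error is always $O(h)$.*

*Proof.* (i) Take $N=2$ and $W_0=\big((g-m)(M-g)+h\big)^{2k-1}$. Glaeser's inequality puts $W_0$ in $\mathcal W(A,h^{1/2})$ with $A$ independent of $h$. Since $\delta(g)^{1/2}$ is Lipschitz, $\delta(g)\lesssim h$ on $\Gamma_h$. The last term of (3.3) is therefore $O(h^{2k+1})$.

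(ii) Take $W_0=W^{O_h}_{h^{1/2}}$, which is comparable to $1$ on $O_h$ and is $O(h^{2k+2})$ on $\Gamma_h$. For the maximum norm, replace $O_h$ by one of its points. Then $\int W_0\lesssim h^{d/2}$, and an inverse inequality applied to $e^n$ gives the claim.

(iii) Take $W_0=1$. ∎

**Corollary 3.5 (Rough data elsewhere).** *Let $f$ be affine. Let $\tilde g:\Omega\to[m,M]$ be measurable and equal to the smooth datum $g$ on an open set $\Omega_0$. For the exact and numerical solutions starting from $\tilde g$, the $L^2$ estimate of Corollary 3.4(ii) holds with $O_h$ replaced by*

$$
O=\{x\in O_h:\operatorname{dist}(x,\Omega\setminus\Omega_0)\ge\ell_h\}.
$$

*Proof.* Apply Proposition 3.2 with the smooth solution $u$, the weight $W^O_{h^{1/2}}$, and the admissible initial value $\Lambda\Pi\tilde g$. The initial error is $O(h^{k+1})$ on cells contained in $\Omega_0$. It is bounded on the other cells, where $W_0\lesssim h^{2k+2}$. Conclude by Gronwall's inequality, noting that the two exact solutions agree on the transported set. ∎

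## 4 Verification of the one-step estimate

### 4.1 Error equations and dissipation

Freeze the weight at $W=W(t_n)$, and set

$$
\langle v,w\rangle=\int Wvw,\qquad\|v\|^2=\langle v,v\rangle,\qquad(v,w)_J=\tau\sum_F\int_FW[v][w],\qquad|v|_J^2=(v,v)_J.
$$

The trace inequality gives $|v|_J\lesssim\nu^{1/2}\|v\|$ on $V_h$. Define

$$
e_i=y_i-\Pi U_i,\qquad e_i^*=y_i^*-\Pi U_i,\qquad p_i=y_i-y_i^*,\qquad a_i=\tau(Ly_i-LU_i).
$$

Thus $e_0=e^n$ and $e_3=e^{n+1}$, and

$$
e_1=e_0+a_0+p_1,\qquad e_2=\tfrac34e_0+\tfrac14(e_1+a_1)+p_2,\qquad e_3=\tfrac13e_0+\tfrac23(e_2+a_2)+p_3+O(\tau^4). \tag{4.1}
$$

On a cell, $p_i=-\sigma_{i,K}(y_i^*)^\circ$. Put $\omega_{i,K}=|(y_i^*)^\circ|_K$ and $r=(a_1-a_0)/2$. The limiter, the jumps and the time discretization supply the dissipation

$$
D=\sum_{i=1}^3P_i+\sum_{i=0}^2|e_i|_J^2+\|r\|^2,\qquad P_i=\sum_KW_K\sigma_{i,K}\omega_{i,K}^2.
$$

Also put

$$
E^2=\|e_0\|^2+(h^{2k+1}+\tau^6)\|1\|^2+\mathcal S_n,\qquad\Theta^2=D+\tau E^2.
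$$

Call a quantity *negligible* if, for every $\varepsilon>0$, its modulus is at most $\varepsilon D+C_\varepsilon\tau E^2$ once $\nu$ and $h$ are small enough. We write $\mathcal N$ for any such quantity. Examples are $\nu^{1/2}\Theta^2$, $h^{1/3}\Theta^2$ and $\tau^{1/2}E\Theta$. It suffices to prove

$$
\|e_3\|_{n+1}^2-\|e_0\|^2\le-cD+\mathcal N\qquad\text{for some }c>0. \tag{4.2}
$$

### 4.2 The limiter

**Lemma 4.1 (Limiter estimates).** *For $1\le i\le3$ and $0\le j\le2$,*

$$
\|e_i\|+\|e_i^*\|+\|a_j\|\lesssim E,\qquad\|p_i\|^2\lesssim\nu\Theta^2,\qquad\langle p_i,a_j\rangle=\mathcal N,\qquad\|e_i\|^2-\|e_i^*\|^2\le-P_i+\mathcal N.
$$

*Proof. Active cells.* Put $G_K=h\gamma_K|K|^{1/2}$, so that $|(\Pi U_i)^\circ|_K\lesssim G_K$. Suppose $\sigma_{i,K}>0$ and $K\notin\mathcal B$. Then $y_i^*$ leaves $[m,M]$ somewhere on $\overline K$, so

$$
\delta_K\le\|y_i^*-U_i\|_{\infty,K}\lesssim|K|^{-1/2}|e_i^*|_K+h^{k+1}.
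$$

Use Lemma 3.1(i) on these cells and the definition of $\mathcal S_n$ on $\mathcal B$. This gives

$$
\sum_{\sigma_{i,K}>0}W_KG_K^2\lesssim h\big(\|e_i^*\|^2+h^{2k+2}\|1\|^2+\mathcal S_n\big). \tag{4.3}
$$

Since $|p_i|_K\le|e_i^*|_K+CG_K$, it follows that $\|e_i\|\lesssim\|e_i^*\|+E$. Boundedness of the stages and (2.2) give $\|a_j\|\lesssim\nu(\|e_j\|+h^{k+1}\|1\|)$. Induction through (4.1) proves the first assertion. The right side of (4.3) is then $O(hE^2)$.

*Size of the correction.* Put $Y_K=h^{1/2}\sum_{j=0}^2\|[y_j]\|_{L^2(\partial K)}$. Since $[y_j]=[e_j]+O(h^{k+1})$,

$$
\nu\sum_KW_KY_K^2\lesssim\Theta^2. \tag{4.4}
$$

The second form of (2.1) gives $|\tau Ly_j|_K\lesssim\nu(|y_j^\circ|_K+Y_K)$. Applying (2.4) with $w=(1-\beta_i)y_0+\beta_iy_{i-1}$ gives $|p_i|_K\lesssim|\tau Ly_{i-1}|_K$. By induction, each of $\tau Ly_j$, $p_i$ and $y_i^*-y_0$ has $L^2(K)$ norm at most $C\nu(|y_0^\circ|_K+Y_K)$. For small $\nu$, this implies $|y_0^\circ|_K\lesssim\omega_{i,K}+Y_K$. Hence

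$$
|\tau Ly_j|_K+|p_i|_K\lesssim\nu(\omega_{i,K}+Y_K)\qquad\text{for all }i,j. \tag{4.5}
$$

Multiply by $|p_i|_K=\sigma_{i,K}\omega_{i,K}$ and use Young's inequality to obtain

$$
|p_i|_K^2\lesssim\nu\big(\sigma_{i,K}\omega_{i,K}^2+\nu Y_K^2\big).
$$

Summation and (4.4) prove $\|p_i\|^2\lesssim\nu\Theta^2$. Together with (4.3), this gives

$$
\sum_KW_K|p_i|_KG_K\lesssim\nu^{1/2}\Theta\cdot h^{1/2}E=\tau^{1/2}E\Theta. \tag{4.6}
$$

*Interaction with the stages.* We have $|a_j|_K\le|\tau Ly_j|_K+C\nu G_K$. By (4.4)–(4.6),

$$
|\langle p_i,a_j\rangle|\lesssim\nu\sum_KW_K\big(\sigma_{i,K}\omega_{i,K}^2+|p_i|_KY_K+|p_i|_KG_K\big)\lesssim\nu\Theta^2+\tau^{1/2}E\Theta.
$$

*Change of the error.* Since $p_i$ has zero cell averages,

$$
|e_i|_K^2-|e_i^*|_K^2=-\sigma_{i,K}(2-\sigma_{i,K})\omega_{i,K}^2-2\int_Kp_i(\Pi U_i)^\circ\le-\sigma_{i,K}\omega_{i,K}^2+C|p_i|_KG_K.
$$

Multiply by $W_K$, sum, and use (4.6). Replacing $W_K$ by $W$ on the left costs at most $Ch^{1/2}\|p_i\|E\lesssim\tau^{1/2}E\Theta$. ∎

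### 4.3 The DG operator

Put

$$
b=f'(U_0),\qquad Zv=\tau\big(B(bv)-\alpha Jv\big),\qquad\psi=\tau\,b\cdot\nabla W/W.
$$

Then $\|Zv\|\lesssim\nu\|v\|$ on $V_h$, and $|\psi|\lesssim\tau h^{-1/2}\le\tau^{1/2}$.

**Lemma 4.2 (Weighted skew-symmetry).** *For $v,w\in V_h$,*

$$
\langle Zv,w\rangle+\langle Zw,v\rangle=\langle\psi v,w\rangle-\alpha(v,w)_J+O\big(\tau\|v\|\|w\|+\tau^{1/2}|v|_J\|w\|+\tau^{1/2}|w|_J\|v\|\big). \tag{4.7}
$$

*Moreover, $\langle\psi e_0,Ze_0\rangle=\mathcal N$.*

*Proof.* For piecewise smooth $\varphi$, set

$$
\mathcal A(v,\varphi)=-\sum_K\int_K\nabla\cdot(bv)\,\varphi+\sum_F\int_F\Big(b\cdot n\,[v]\{\varphi\}-\frac\alpha2[v][\varphi]\Big).
$$

Let $\chi\in C^1(\Omega)$ satisfy $|\chi|+h^{1/2}|\nabla\chi|\lesssim\kappa W$. Integration by parts gives

$$
\mathcal A(v,\chi w)+\mathcal A(w,\chi v)=\int(b\cdot\nabla\chi-\chi\nabla\cdot b)vw-\alpha\sum_F\int_F\chi[v][w].
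$$

Also $(Zv,\chi w)=\tau\mathcal A(v,\chi w)-\tau\mathcal A(v,\varphi)$, where $\varphi=(I-\Pi)(\chi w)$ satisfies

$$
\|\varphi\|_{\infty,K}\lesssim h\|\nabla\chi\|_{\infty,K}\|w\|_{\infty,K}. \tag{4.8}
$$

In the volume term of $\mathcal A(v,\varphi)$, orthogonality allows us to subtract $\bar b\cdot\nabla v$ from $\nabla\cdot(bv)$. The difference has $L^2(K)$ norm $O(|v|_K)$. Applying (4.8) to the volume and face terms gives

$$
\tau|\mathcal A(v,\varphi)|\lesssim\kappa\big(\tau\|v\|+\tau^{1/2}|v|_J\big)\|w\|.
$$

The choice $\chi=W$, $\kappa=1$ proves (4.7).

For the last assertion, take $v=w=e_0$ and $\chi=\psi W$. By (2.5), we may take $\kappa=\tau h^{-1/2}$, and $|\nabla\chi|\lesssim\nu W$. Hence $|\langle\psi e_0,Ze_0\rangle|\lesssim\tau E^2+\tau^{1/2}\Theta^2$. ∎

**Lemma 4.3 (Nonlinear and consistency remainders).** *For $0\le i,j\le2$, the remainders $\rho_i=a_i-Ze_i$ satisfy*

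$$
\|\rho_i\|\lesssim\tau^{1/2}E,\qquad\|\rho_i-\rho_j\|\lesssim\tau^{1/2}\|e_i-e_j\|+\tau E,\qquad\langle\rho_i,e_i\rangle=\mathcal N.
$$

*Proof. Decomposition.* Put $\eta_i=(I-\Pi)U_i$ and $q(x,s)=f(U_0+s)-f(U_0)-bs$. Since $y_i=U_i+e_i-\eta_i$, Taylor's formula gives

$$
f(y_i)-f(U_i)=b(e_i-\eta_i)+q(x,e_i)+R_i,\qquad|R_i|\lesssim h^{k+1}(\tau+|e_i|+h^{k+1})+\tau|e_i|.
$$

In particular, $|R_i|\lesssim h(|e_i|+h^{k+1})$. Also $\|\eta_i-\eta_0\|_\infty\lesssim\tau h^{k+1}$. By (2.2), in the norm $\|\cdot\|$,

$$
\rho_i=-Z\eta_0+\tau Bq(\cdot,e_i)+O(\tau E),\qquad\|Z\eta_0\|\lesssim\nu h^{k+1}\|1\|\le\tau^{1/2}E. \tag{4.9}
$$

If $f$ is affine, then $q=0$. Otherwise (3.1) holds. The bounds $\|a_i\|_\infty\lesssim\|e_i\|_\infty+h^{k+1}$ and $\|p_i\|_\infty\lesssim\|e_i^*\|_\infty+h$ then give $\|e_i\|_\infty\lesssim\lambda$ at every stage. On this range $|\partial_sq|\lesssim\lambda$, and (3.1) gives $\nu\lambda\le\tau^{1/2}$. The first two assertions follow from (2.2) and (4.9).

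*The consistency term.* Write $e=e_i$, and use the first form of (2.1) in $\langle Z\eta_0,e\rangle=(Z\eta_0,\Pi(We))$. In the volume term, orthogonality replaces $b$ by $b-\bar b$. In the face terms, write $[\Pi(We)]=W[e]-[(I-\Pi)(We)]$ and use (4.8). We obtain

$$
|\langle Z\eta_0,e\rangle|\lesssim h^{k+1/2}\|1\|\big(\tau\|e\|+\tau^{1/2}|e|_J\big)=\mathcal N.
$$

*The nonlinear term.* Use the second form of (2.1) for $Bq(\cdot,e)$, with the test function $We-(I-\Pi)(We)$. On $K$, the total divergence of $q(x,e(x))$ is $O(\lambda h^{-1}\|e\|_{\infty,K})$, and its traces are $O(\lambda\|e\|_{\infty,K})$. By (4.8), $\|(I-\Pi)(We)\|_{\infty,K}\lesssim h\lambda^{-1}W_K\|e\|_{\infty,K}$. This part of the test function therefore contributes $O(\|e\|^2)$.

For the part $We$, put $\Phi(x,s)=\int_0^s\xi\,\partial_\xi q(x,\xi)\,d\xi$. Within cells, $e\,\nabla\cdot q(x,e)=\nabla\cdot\Phi(x,e)+O(|e|^3)$. After integration by parts, the contribution is

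$$
\int\nabla W\cdot\Phi(x,e)+\sum_F\int_FW\big([q]\{e\}-[\Phi]\big)\cdot n+O\Big(\int W|e|^3\Big).
$$

Here $|\Phi|\lesssim\lambda e^2$, $|\nabla W|\lesssim W/\lambda$, and

$$
[q]\{e\}-[\Phi]=\int_{e^+}^{e^-}(\{e\}-\xi)\,\partial_\xi q\,d\xi=O(\lambda[e]^2).
$$

Thus $|\langle\tau Bq(\cdot,e),e\rangle|\lesssim\tau E^2+\lambda|e|_J^2$, which is negligible because $\lambda\le h^{1/3}$. ∎

### 4.4 The Runge–Kutta energy identity

*Proof of Proposition 3.2. Expansion of the stages.* Apply the identity

$$
\|(1-\beta)v+\beta w\|^2=(1-\beta)\|v\|^2+\beta\|w\|^2-\beta(1-\beta)\|v-w\|^2
$$

to (4.1). The $O(\tau^4)$ term contributes $O(\tau E^2)$. We obtain

$$
\begin{aligned}
\|e_3\|^2-\|e_0\|^2={}&\tfrac13\langle a_0,e_0\rangle+\tfrac13\langle a_1,e_1\rangle+\tfrac43\langle a_2,e_2\rangle+Q+\mathcal N\\
&+\tfrac16\big(\|e_1\|^2-\|e_1^*\|^2\big)+\tfrac23\big(\|e_2\|^2-\|e_2^*\|^2\big)+\big(\|e_3\|^2-\|e_3^*\|^2\big),
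\end{aligned} \tag{4.10}
$$

where

$$
Q=\tfrac16\|a_0\|^2+\tfrac16\|a_1\|^2+\tfrac23\|a_2\|^2-\tfrac18\|a_0+a_1+p_1\|^2-\tfrac29\big\|\tfrac14(a_0+a_1+p_1)+a_2+p_2\big\|^2.
$$

By Lemma 4.1, all terms of $Q$ containing some $p_i$ are negligible. Put $\hat a=(a_0+a_1)/2$ and $z=a_2-\hat a$. The coefficient of $\|\hat a\|^2$ cancels, leaving

$$
Q=\tfrac13\|r\|^2+\tfrac23\langle\hat a,z\rangle+\tfrac49\|z\|^2+\mathcal N. \tag{4.11}
$$

*Relations between the increments.* Let $o$ denote any function with $\|o\|\lesssim\nu^{1/2}\Theta+\tau^{1/2}E$. Examples are $p_i$, $\rho_i$, and $Zv$ with $\|v\|\lesssim\Theta$. We have $\|o\|\lesssim\Theta$, and $\langle o,v\rangle=\mathcal N$ whenever $\|v\|\lesssim\Theta$.

Put $\xi=e_2-(e_0+e_1)/2$ and $\tilde\rho=\rho_2-(\rho_0+\rho_1)/2$. From (4.1) and $a_i=Ze_i+\rho_i$,

$$
\xi=\tfrac12r+p_2-\tfrac14p_1=\tfrac12r+o,\qquad z=Z\xi+\tilde\rho=o,
$$

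$$
Za_0=2r-Zp_1-(\rho_1-\rho_0)=2r+o,\qquad Z\hat a=Za_0+Zr=2r+o.
$$

Apply (4.7) to the first term of $\|a_0\|^2=\langle Ze_0,a_0\rangle+\langle\rho_0,a_0\rangle$. Since $\|Za_0\|$, $|e_0|_J$ and $\tau^{1/2}E$ are all $O(\Theta)$, we get $\|a_0\|^2\lesssim E\Theta$. Moreover, $\hat a=a_0+r$ and, in norm,

$$
e_i-e_0=c_ia_0+O(\Theta)=c_iZe_0+O(\Theta),\qquad(c_1,c_2,c_3)=(1,\tfrac12,1). \tag{4.12}
$$

Consequently,

$$
\tau^{1/2}\Big(\|\hat a\|^2+\sum_{i=1}^3\|e_i-e_0\|^2\Big)\lesssim\tau^{1/2}(E\Theta+\Theta^2)=\mathcal N. \tag{4.13}
$$

*Dissipation of the time discretization.* Lemma 4.3 and (4.13) give $\langle\hat a,\tilde\rho\rangle=\mathcal N$. The identity $\hat a=2(e_2-e_0)-\frac12p_1-2p_2$ gives $|\hat a|_J\lesssim\Theta$. Also $|\xi|_J\lesssim\nu^{1/2}\Theta$, $\|\xi\|\lesssim\Theta$ and $\|\hat a\|\lesssim E$. Thus the right side of (4.7) is negligible for the pair $(\hat a,\xi)$, and

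$$
\langle\hat a,z\rangle=\langle\hat a,Z\xi\rangle+\mathcal N=-\langle Z\hat a,\xi\rangle+\mathcal N=-\|r\|^2+\mathcal N.
$$

Since $\|z\|^2=\mathcal N$, (4.11) becomes

$$
Q=-\tfrac13\|r\|^2+\mathcal N.
$$

*Transport of the weight.* Lemmas 4.2 and 4.3 give

$$
2\langle a_i,e_i\rangle=\langle\psi e_i,e_i\rangle-\alpha|e_i|_J^2+\mathcal N,\qquad i=0,1,2.
$$

By (4.12), (4.13) and the last assertion of Lemma 4.2, for $i=1,2,3$,

$$
\langle\psi e_i,e_i\rangle-\langle\psi e_0,e_0\rangle=2\langle\psi e_0,e_i-e_0\rangle+\langle\psi(e_i-e_0),e_i-e_0\rangle=\mathcal N.
$$

Finally, (2.5) and $\tau^2\lambda^{-2}\le\tau$ give

$$
\|e_3\|_{n+1}^2=\|e_3\|^2-\langle\psi e_3,e_3\rangle+O(\tau E^2).
$$

Insert these relations and Lemma 4.1 into (4.10). The terms containing $\psi$ cancel up to $\mathcal N$, because $\frac16+\frac16+\frac23=1$. What remains is

$$
\|e_3\|_{n+1}^2-\|e_0\|^2\le-\frac16\sum_{i=1}^3P_i-\frac\alpha6\sum_{i=0}^2|e_i|_J^2-\frac13\|r\|^2+\mathcal N.
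$$

This is (4.2), and (3.2) follows. ∎

## 5 Order reduction at a nondegenerate extremum

The next result gives a rigorous form of the loss of accuracy observed in [1]. It shows that the loss recurs throughout the computation.

**Proposition 5.1 (The layer is necessary).** *Let $d=1$, $f(u)=u$, $\alpha=1$ and $k\ge2$, and use a uniform mesh. Suppose $g(x)=m+x^2$ near $x=0$. There is $c>0$ such that, for all small $\nu$ and $h$, every subinterval of $[0,T]$ of length $h+3\tau$ contains a time level $t_n$ with*

$$
\|u_h^n-u(t_n)\|_{L^\infty}\ge c\tau^2,\qquad\|u_h^n-u(t_n)\|_{L^2}\ge c\tau^2h^{1/2}.
$$

*Proof. Rescaling.* Put $x=t_n+h\xi$, subtract $m$ from all states, and divide them by $h^2$. The cells now have unit length. The exact solution is $\xi^2$ at $t_n$ and $(\xi-\nu)^2$ at $t_{n+1}$. The mesh shifts by $\nu$ per step in this coordinate. We can therefore choose $t_n$ and $t_{n+1}$ in the given interval so that a mesh node lies within $\nu/2$ of $\xi=\nu$.

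Let $\varepsilon$ be the largest rescaled pointwise error at these two levels on the cells meeting $|\xi|\le12$. We claim $\varepsilon\gtrsim\nu^2$, and may assume $\varepsilon\le\nu^2$.

*Structure of the step.* The linear operator $Z=\tau L$ has size $O(\nu)$, couples only adjacent cells, and acts as $-\nu\partial_\xi$ on global quadratics. By (2.4), $y_i^*=\xi^2+O(\nu)$ on the cells meeting $|\xi|\le7$. Among these, only cells meeting $|\xi|\le\frac12$ can be limited. Restrict $p_i$ to those cells. The unlimited step is exact on quadratics, so on $|\xi|\le4$,

$$
y_3-(\xi-\nu)^2=\mathcal P+O(\varepsilon),\qquad\mathcal P=\tfrac16(I+Z)^2p_1+\tfrac23(I+Z)p_2+p_3.
$$

The function $\mathcal P$ is supported in this interval. Hence $|\int\mathcal P\xi^2|\lesssim\varepsilon$.

*The corrections cannot cancel.* For compactly supported $p\in V_h$ and a quadratic $\varphi$, we have $\int(Zp)\varphi=\nu\int p\varphi'$. Thus $\int\mathcal P\xi^2$ is a combination, with fixed positive coefficients, of the terms

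$$
\int_Kp_i\,(\xi^2+O(\nu))=-\sigma_{i,K}\big(|(\xi^2)^\circ|_K^2+O(\nu)\big).
$$

On every unit cell, $|(\xi^2)^\circ|_K^2\ge1/180$. For small $\nu$ all these terms are therefore nonpositive, and $\sigma_{1,K}\lesssim\varepsilon$ on each of the cells considered.

At the chosen mesh node, which belongs to $S_K$,

$$
y_1^*=(\xi-\nu)^2-\nu^2+O(\varepsilon)\le-\tfrac34\nu^2+C\varepsilon.
$$

The limiter raises this value to at least zero, and changes it by $O(\sigma_{1,K})$. Hence $\nu^2\lesssim\varepsilon$.

Undoing the scaling gives the first bound. The error is a polynomial on the cells considered, so an inverse inequality gives the second. ∎

**Remark 5.1.** For $k\ge3$ at a fixed CFL number, (1.1) without its weight would give an error $O(h^3)$. Proposition 5.1 gives the lower bound $ch^{5/2}$. Thus no unweighted full-order estimate holds for all smooth data.

## 6 Conclusions

For smooth solutions of scalar conservation laws, the loss of accuracy caused by repeated Zhang–Shu scaling is confined to a thin layer transported with the boundary of the contact set. Outside that layer, the limited scheme satisfies the same $O(h^{k+1/2}+\tau^3)$ bound as the unlimited scheme on general meshes. If the contact order is at least $2k+1$, this bound holds everywhere. At a nondegenerate extremum, a loss of order does occur.

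The analysis assumes periodic boundaries, exact integration and the Lax–Friedrichs flux. The CFL constant is independent of the mesh size, but it is not explicit and may depend on the solution and on $T$. The exact rate inside the layer remains open, since Corollary 3.4(iii) and Proposition 5.1 do not match. We have not treated nonlinear fluxes in three dimensions with only quadratic contact, systems, or the patch correction of [6].
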